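\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bw}{\mathbf w}
\newcommand{\bW}{\mathbf W}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bX}{\mathbf X}
\renewcommand{\Re}{\operatorname{Re}}
\title{A short proof of the optimal van der Corput property for squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
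Fan and Lott recently found, for every large $N$, a nonnegative cosine polynomial $P$ with $P(0)=1$ whose nonzero frequencies are squares up to $N$ and whose constant term is at most
\[
 \exp(-c\sqrt{\log N\log\log N}).
\]
We give a short, self-contained proof of their theorem. The new observation is that the square-root bound for a quadratic Gauss sum is, up to a factor $\sqrt2$, a one-step probability for a multiplicative random walk. Dilating by this walk, stopped at a geometric time, places the averaged Gauss sums in the sector $|\arg z|\le\pi/4$. This replaces the tuned weights, and the divisor-sum analysis of their positivity, at the center of the original argument.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $R(N)$ be the largest size of a subset of $\{1,\dots,N\}$ in which no two distinct elements differ by a square. Furstenberg~\cite{Fur} and S\'ark\"ozy~\cite{Sar} showed that $R(N)=o(N)$. S\'ark\"ozy's quantitative estimate was improved by Pintz--Steiger--Szemer\'edi~\cite{PSS}, by Bloom--Maynard~\cite{BM}, and then by Green--Sawhney~\cite{GS}, who reached
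\[
 R(N)\ll N\exp(-c\sqrt{\log N}).
\]

These bounds all come from density increment arguments. A second route, which originates with Kamae--Mend\`es France~\cite{KM} and Ruzsa~\cite{Ruz}, is to exhibit a real cosine polynomial
\begin{equation}\label{eq:witness}
 P(\theta)=a_0+\sum_{1\le n\le\sqrt N}a_n\cos(2\pi n^2\theta)
 \qquad\text{with}\qquad P\ge0,\quad P(0)=1.
\end{equation}
Such a polynomial is called a \emph{van der Corput witness}, and its existence forces $R(N)\le2Na_0$. Slijep\v{c}evi\'c~\cite{Sli} obtained $a_0\ll(\log N)^{-1/3}$ by averaging over dilates of the squares, and Nin\v{c}evi\'c--Slijep\v{c}evi\'c~\cite{NS} treated odd polynomials in a similar way. After their work on sums of two squares~\cite{FLtwo}, Fan and Lott gave the dilates weights of both signs and proved the following result~\cite[Theorem~1.1]{FL}.

\begin{theorem}[Fan--Lott]\label{thm:main}
There is an absolute constant $c>0$ such that, for all large $N$, some real polynomial of the form~\eqref{eq:witness} has
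\[
 0\le a_0\le\exp(-c\sqrt{\log N\log\log N}).
\]
\end{theorem}

\begin{corollary}[Fan--Lott]\label{cor:main}
For some absolute $c>0$ and all large $N$,
\[
 R(N)\le N\exp(-c\sqrt{\log N\log\log N}).
\]
\end{corollary}

A separate result~\cite[Theorem~1.3]{FL}, which we neither use nor reprove, shows that only the value of $c$ in Theorem~\ref{thm:main} can be improved. In particular, the power saving for $R(N)$ announced in~\cite{OAI} has no counterpart for witnesses.

Our purpose is to give a simpler proof of Theorem~\ref{thm:main} than that of~\cite{FL}, which is the only earlier proof we know. The difficulty is to find a sequence $b_d$, the total weight of the dilations divisible by $d$, with two competing properties. The weighted Gauss sums must lie in a sector about the positive real axis, and $b_d$ must be very small for large $d$. In~\cite{FL}, $b_d$ is a Beta average of multiplicative functions, which are tuned to $N$ and have different definitions at small and large primes. The sector property is proved by majorizing M\"obius-twisted divisor sums by an Euler product, estimating that product in each range of primes, and absorbing the loss by rescaling the averaging variable~\cite[Lemmas~5.1 and~5.2]{FL}.

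We need none of those steps. Our $b_d$ is the probability that $d$ divides a product of a geometric number of independent random integers, each divisible by $d$ with probability $d^{-1/2}$. There is nothing to tune, and the sector property follows in a few lines by shifting the index in a geometric sum (Lemma~\ref{lem:sector}). The decay of $b_d$ comes from Markov's inequality (Lemma~\ref{lem:decay}), and this is the only place where small and large primes are distinguished.

Those two lemmas are the new part of the paper. The passage from $b_d$ to a witness, by M\"obius inversion and Poisson summation with a Gaussian weight, is due to Fan and Lott. We prove it in full, in condensed form: Lemma~\ref{lem:gauss} and Propositions~\ref{prop:signed} and~\ref{prop:theta} correspond to Lemma~6.1, Lemma~6.2 and Proposition~5.4 of~\cite{FL}.

The random walk also has precursors. Slijep\v{c}evi\'c~\cite[Section~5]{Sli} put geometric weights on a deterministic chain of dilations, each dividing the next, so that later terms pay for the negative contributions of earlier ones. Our walk is a random version of that chain. Fan and Lott~\cite[Section~5]{FL} observe that their own weights can be read as divisibility probabilities. Finally, geometric laws for $p$-adic valuations with parameter $\asymp p^{-1/2}$ appear in the work of Fan, Lott, Magyar, Matolcsi and Ruzsa~\cite{cubes} on cubes, where the complete sums are real and positivity can be checked one prime at a time.

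\section{AI disclosure}
The argument and the text of this note were produced by a large language model. The proofs have not been refereed or formally verified.

\section{Notation and conventions}
\begin{itemize}[leftmargin=*]
\item As usual, $e(t)=e^{2\pi it}$, $(a,b)$ is a greatest common divisor, $\mu$ is the M\"obius function and $\tau$ counts divisors. The letter $p$ denotes a prime, and $\nu_p(n)$ is the exponent of $p$ in $n$. Denominators are taken in lowest terms, and square roots are principal. Random variables are printed in bold.

\item Implied constants are absolute and $N$ is large. We set
\[
 H=\lfloor N^{1/4}\rfloor,\qquad V=H^{1/8},\qquad
 K=\bigl\lfloor c_0\sqrt{\log N\log\log N}\bigr\rfloor,
\]
where the absolute constant $c_0>0$ is fixed in Lemma~\ref{lem:decay}.

\item We quote three classical facts. Chebyshev's estimate and partial summation give
\begin{equation}\label{eq:chebyshev}
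 \sum_{p\le y}\frac{\log p}{\sqrt p}\ll\sqrt y\qquad(y\ge1).
\end{equation}
By Dirichlet's approximation theorem, every real $\theta$ can be written as
\begin{equation}\label{eq:dirichlet}
 \theta=\alpha+\eta,\qquad\text{where $\alpha\in\Q$ has denominator $q\le H$ and }|\eta|\le\frac1{qH}.
\end{equation}
For $\Re z>0$, $q\in\N$ and $r\in\Z$, Poisson summation gives
\begin{equation}\label{eq:poisson}
 \sum_{x\in r+q\Z}e^{-\pi zx^2}
 =\frac{z^{-1/2}}q\sum_{\ell\in\Z}e(\ell r/q)\,e^{-\pi\ell^2/(q^2z)}.
\end{equation}
\end{itemize}

\section{Building the witness from a random walk}\label{sec:walk}
For $\alpha\in\Q$ with denominator $q$, put
\[
 g(\alpha)=\frac1q\sum_{x\bmod q}e(\alpha x^2),\qquad
 D=D(\alpha)=\prod_{p^m\parallel q}p^{\lceil m/2\rceil}.
\]
Then $D\le q$, and $v^2\alpha$ is an integer exactly when $D\mid v$. In that case $g(v^2\alpha)=1$.

For $\theta$ near $\alpha$, a Gaussian-weighted sum of $e(\theta v^2x^2)$ over $x$ is close to $g(v^2\alpha)$ times a number with argument in $(-\pi/4,\pi/4)$. As in~\cite{FLtwo,FL}, we therefore want an average of $g(v^2\alpha)$ over $v$ whose argument is also at most $\pi/4$ in size.

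We start from the standard bound
\begin{equation}\label{eq:gauss}
 \Bigl|\frac1q\sum_{x\bmod q}e(\alpha x^2+\ell x/q)\Bigr|^2
 \le\frac1{q^2}\sum_{h\bmod q}\Bigl|\sum_{x\bmod q}e(2\alpha hx)\Bigr|
 \le\frac2q\qquad(\ell\in\Z).
\end{equation}
The first inequality comes from expanding the square, and the second holds because the inner sum vanishes unless $q\mid2h$.

\begin{lemma}\label{lem:gauss}
If $v\in\N$ and $r=(v,D)$, then $g(v^2\alpha)=g(r^2\alpha)$ and $|g(r^2\alpha)|\le\sqrt{2r/D}$.
\end{lemma}

\begin{proof}
Let $q'$ be the denominator of $r^2\alpha$. It divides $(D/r)^2$, so it is coprime to $v/r$, and the substitution $x\mapsto(v/r)x$ modulo $q'$ gives the identity. Since $(rq')^2\alpha\in\Z$, we have $D\mid rq'$. Hence $q'\ge D/r$, and~\eqref{eq:gauss} gives the bound.
\end{proof}

The idea is to read $\sqrt{r/D}$ as a probability. Let $\bw$ be a random positive integer with no prime factor above $H$, whose exponents $\nu_p(\bw)$ for $p\le H$ are independent and satisfy
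\[
 \PP(\nu_p(\bw)\ge k)=p^{-k/2}\qquad(k\ge0).
\]
Then $\PP(d\mid\bw)=d^{-1/2}$ for $d\le H$, where the bar always denotes divisibility. So if $q\le H$ and $r=(v,D)$, we have $\PP(D\mid v\bw)=\PP\bigl((D/r)\mid\bw\bigr)=\sqrt{r/D}$. It follows that
\begin{equation}\label{eq:key}
 \bigl|g(v^2\alpha)-\one_{D\mid v}\bigr|
 \le\sqrt2\,\bigl(\PP(D\mid v\bw)-\one_{D\mid v}\bigr)\qquad(v\in\N).
\end{equation}
Indeed, both sides vanish if $D\mid v$, and otherwise this is Lemma~\ref{lem:gauss}. Thus the harm done by a dilation is controlled by the chance that one more random factor turns it into a multiple of $D$.

This suggests multiplying by such factors repeatedly. Let $\bw_1,\bw_2,\dots$ be independent copies of $\bw$, and let $\bJ$ be independent of them, with $\PP(\bJ=j)=\frac13(\frac23)^j$ for $j\ge0$. Define
\[
 \bW_0=1,\qquad \bW_j=\bw_1\cdots\bw_j,\qquad b_d=\PP(d\mid\bW_{\bJ}).
\]

\begin{lemma}[The sector property]\label{lem:sector}
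If $\alpha\in\Q$ has denominator at most $H$, then
\[
 \bigl|\E\,g(\bW_{\bJ}^2\alpha)-b_D\bigr|\le\frac{b_D}{\sqrt2},
 \qquad\text{and hence}\qquad
 \bigl|\arg\E\,g(\bW_{\bJ}^2\alpha)\bigr|\le\frac\pi4.
\]
\end{lemma}

\begin{proof}
Take $v=\bW_{\bJ}$ in~\eqref{eq:key} and average. This gives
\[
 \bigl|\E\,g(\bW_{\bJ}^2\alpha)-b_D\bigr|\le\sqrt2\,\bigl(\PP(D\mid\bW_{\bJ+1})-b_D\bigr).
\]
Since $\PP(\bJ+1=j)\le\frac32\PP(\bJ=j)$ for every $j$, we have $\PP(D\mid\bW_{\bJ+1})\le\frac32b_D$, which proves the first claim. The second follows because $b_D>0$ and $\sin(\pi/4)=1/\sqrt2$.
\end{proof}

Although $\bW_{\bJ}$ is often enormous, it is unlikely to be a multiple of any one large integer.

\begin{lemma}[Decay of the weights]\label{lem:decay}
If $c_0$ is small enough, then $b_d\le e^{-K/3}$ for all $d>V$.
\end{lemma}

\begin{proof}
Unless $\bJ>K$, the number $\bW_{\bJ}$ divides $\bW_K$. Thus $b_d\le(2/3)^K+\PP(d\mid\bW_K)$. As $\log(3/2)>1/3$, it suffices to show that $\PP(d\mid\bW_K)\le e^{-K}$. We may assume that $d$ has no prime factor above $H$.

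We use Rankin's trick with the exponent $s=(\log K)/(4K)\le1/4$. For $p\le H$,
\[
 M_p:=\E\,p^{s\nu_p(\bw)}=\frac{1-p^{-1/2}}{1-p^{s-1/2}}=1+O\bigl(s\,p^{s-1/2}\log p\bigr),
\]
by the inequality $1-p^{-s}\le s\log p$. The exponent $\bX=\nu_p(\bW_K)$ is a sum of $K$ independent copies of $\nu_p(\bw)$. For $k\ge1$, Markov's inequality with the event $\bX=0$ left out gives
\begin{equation}\label{eq:markov}
 p^{sk}\,\PP(p^k\mid\bW_K)\le\E\,p^{s\bX}-\PP(\bX=0)=M_p^K-(1-p^{-1/2})^K.
\end{equation}

Put $y=s^{-2}$, so that $y^s\ll1$ and $\log y\ll\log K$. The function $t^{s-1/2}\log t$ decreases for $t\ge y$. For $p>y$ we therefore have $M_p=1+O(s^2\log K)$, and so
\[
 M_p^K=1+O\Bigl(\frac{(\log K)^3}K\Bigr),
 \qquad\text{while}\qquad
 (1-p^{-1/2})^K\ge(1-s)^K\ge e^{-2sK}=\frac1{\sqrt K}.
\]
Hence the right side of~\eqref{eq:markov} is at most $1$ when $p>y$. When $p\le y$ we bound it by $M_p^K$. Multiplying over $p^k\parallel d$, and using independence and~\eqref{eq:chebyshev}, we get
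\[
 d^s\,\PP(d\mid\bW_K)\le\exp\biggl(O\Bigl(Ks\sum_{p\le y}\frac{\log p}{\sqrt p}\Bigr)\biggr)\le e^{CK},
\]
where $C$ is absolute and does not depend on $c_0$. Finally, for $d>V$ and large $N$,
\[
 s\log d\ge\frac{\log K\log V}{4K}\gg\frac{\log N\log\log N}K\ge\frac K{c_0^2}.
\]
So $s\log d\ge(C+1)K$ once $c_0$ is small enough, as required.
\end{proof}

This decay lets us imitate $\bW_{\bJ}$ by signed weights on the small dilations $v\le V$. Following~\cite{FL}, put
\[
 \lambda_v=\sum_{k\le V/v}\mu(k)b_{vk},\qquad
 S(\alpha)=\sum_{v\le V}\lambda_v\,g(v^2\alpha).
\]
M\"obius inversion and the bound $0\le b_d\le1$ give
\begin{equation}\label{eq:lambda}
 \sum_{v\le V}\lambda_v\one_{d\mid v}=b_d\one_{d\le V}\quad(d\in\N),
 \qquad\qquad
 \sum_{v\le V}v|\lambda_v|\le V^2.
\end{equation}
In particular $S(0)=b_1=1$. The witness will be a shifted and rescaled real part of
\begin{equation}\label{eq:B}
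 B(\theta)=\sum_{v\le V}v\lambda_v
 \sum_{\substack{x\in\Z\\0<v^2x^2\le N}}e^{-\pi v^2x^2/H^2}e(\theta v^2x^2).
\end{equation}
Two approximations, proved in Sections~\ref{sec:signed} and~\ref{sec:theta}, connect $B$ to the random walk.

\begin{proposition}\label{prop:signed}
If $\alpha\in\Q$ has denominator at most $H$, then
\[
 S(\alpha)=\E\,g(\bW_{\bJ}^2\alpha)+O(e^{-K/4}).
\]
\end{proposition}

\begin{proposition}\label{prop:theta}
If $\theta=\alpha+\eta$ is as in~\eqref{eq:dirichlet} and $z=H^{-2}-2i\eta$, then
\[
 B(\theta)=z^{-1/2}S(\alpha)+O(H^{3/4}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Propositions~\ref{prop:signed} and~\ref{prop:theta}]
Write a given $\theta$ as in~\eqref{eq:dirichlet}. Since $\Re z=H^{-2}$, the number $z^{-1/2}$ has modulus at most $H$ and argument in $(-\pi/4,\pi/4)$. As $K=o(\log H)$, the two propositions give
\[
 B(\theta)=z^{-1/2}\,\E\,g(\bW_{\bJ}^2\alpha)+O(He^{-K/4}).
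\]
The main term has nonnegative real part by Lemma~\ref{lem:sector}. Thus $\Re B(\theta)\ge-\delta H$ for all $\theta$, where $\delta=e^{-K/5}$. Proposition~\ref{prop:theta} with $\alpha=\eta=0$ shows that the real number $B(0)$ equals $H+O(H^{3/4})$. Therefore
\[
 P(\theta)=\frac{\delta H+\Re B(\theta)}{\delta H+B(0)}
\]
satisfies $P\ge0$ and $P(0)=1$. By~\eqref{eq:B}, $\Re B$ is a real linear combination of the functions $\cos(2\pi n^2\theta)$ with $1\le n\le\sqrt N$. So $P$ has the form~\eqref{eq:witness}, with $0<a_0\le2\delta$. The theorem follows with $c=c_0/6$.
\end{proof}

\section{Comparing the signed weights with the walk}\label{sec:signed}
\begin{proof}[Proof of Proposition~\ref{prop:signed}]
By Lemma~\ref{lem:gauss} and inclusion--exclusion, every $v\in\N$ satisfies
\[
 g(v^2\alpha)=\sum_{r\mid D}g(r^2\alpha)\one_{(v,D)=r}
 =\sum_{r\mid D}g(r^2\alpha)\sum_{k\mid D/r}\mu(k)\one_{rk\mid v}.
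\]
Summing against $\lambda_v$ replaces $\one_{rk\mid v}$ by $b_{rk}\one_{rk\le V}$, by~\eqref{eq:lambda}. Averaging over $v=\bW_{\bJ}$ replaces it by $b_{rk}$. These two values differ by at most $e^{-K/3}$, by Lemma~\ref{lem:decay}. Writing $h=D/r$ and using $|g(r^2\alpha)|\le\sqrt{2/h}$, we obtain
\[
 \bigl|S(\alpha)-\E\,g(\bW_{\bJ}^2\alpha)\bigr|
 \le\sqrt2\,e^{-K/3}\sum_{h\mid D}\frac{\tau(h)}{\sqrt h}
 \le\sqrt2\,e^{-K/3}\prod_{p\mid D}(1-p^{-1/2})^{-2}.
\]
Since $D$ has at most $\log_2H$ prime factors, the logarithm of the product is
\[
 \ll\sum_{p\mid D}p^{-1/2}\le\sum_{n\le\log_2H}n^{-1/2}\ll\sqrt{\log N}=o(K).\qedhere
\]
\end{proof}

\section{Evaluating the Gaussian sums}\label{sec:theta}
\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Fix $v\le V$ and let $T_v$ be the inner sum in~\eqref{eq:B}. Extending it to all $x\in\Z$ changes it by $O(1)$, because $e^{-\pi n^2/H^2}\le e^{-\pi n}$ for $n>\sqrt N\ge H^2$. Put $\beta=v^2\alpha$ and $\zeta=v^2z$, and let $m\le q$ be the denominator of $\beta$. Applying~\eqref{eq:poisson} to each residue class modulo $m$ gives
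\[
 T_v+O(1)=\sum_{x\in\Z}e(\beta x^2)e^{-\pi\zeta x^2}
 =\zeta^{-1/2}\sum_{\ell\in\Z}\Bigl(\frac1m\sum_{r\bmod m}e(\beta r^2+\ell r/m)\Bigr)e^{-\pi\ell^2/(m^2\zeta)}.
\]
The term $\ell=0$ equals $z^{-1/2}g(v^2\alpha)/v$. By~\eqref{eq:gauss} and comparison with an integral, the other terms have total modulus at most
\[
 \sqrt{\frac2{m|\zeta|}}\int_\R\exp\Bigl(-\frac{\pi t^2\Re\zeta}{m^2|\zeta|^2}\Bigr)\,dt
 =\sqrt{\frac{2m|\zeta|}{\Re\zeta}}
 \le\sqrt{2q(1+2|\eta|H^2)}\le\sqrt{6H}.
\]
Thus $T_v=z^{-1/2}g(v^2\alpha)/v+O(\sqrt H)$. Multiply by $v\lambda_v$ and sum over $v\le V$. By~\eqref{eq:lambda}, the total error is $O(V^2\sqrt H)=O(H^{3/4})$.
\end{proof}

\appendix
\section{Deducing the bound for square-difference-free sets}
For completeness we include the classical deduction.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that no two distinct elements of $A\subseteq\{1,\dots,N\}$ differ by a square, and take $P$ from Theorem~\ref{thm:main}. For $a,a'\in A$ and $1\le n\le\sqrt N$ we have $0<|a-a'\pm n^2|<2N$. Orthogonality modulo $2N$ therefore gives
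\[
 a_0|A|=\frac1{2N}\sum_{j\bmod2N}P\Bigl(\frac j{2N}\Bigr)\Bigl|\sum_{a\in A}e\Bigl(\frac{aj}{2N}\Bigr)\Bigr|^2\ge\frac{|A|^2}{2N},
\]
where the last step keeps only $j=0$. So $|A|\le2Na_0$, and the factor $2$ is absorbed by reducing $c$.
\end{proof}

\end{document}
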